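\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=1pt}
\DeclareMathOperator{\mim}{mim}
\DeclareMathOperator{\bimim}{bimim}
\DeclareMathOperator{\depth}{depth}

\title{Short proofs for intersection digraphs of bounded bi-mim-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an $H$-digraph, each vertex $v$ carries two connected subgraphs $S_v$ and $T_v$ of a subdivision of a graph $H$, and $(v,w)$ is an edge exactly when $S_v$ meets $T_w$. Jaffke, Kwon, and Telle proved that reflexive $H$-digraphs have linear bi-mim-width at most $12|E(H)|$. They also determined whether the width is bounded for several related classes, and solved directed locally checkable problems on digraphs of bounded width.

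We give simpler proofs of their main theorems. For reflexive $H$-digraphs, we list the subdivided edges one after another and mark a meeting point for each edge of an induced matching. After one matching edge is discarded, every mark is the first or the last on a subdivided edge. This gives the bound $4|E(H)|+2$, and the bound for $H$-convex digraphs follows from it. A single lemma on subdivided cliques handles all their classes of unbounded bi-mim-width, and a single constraint problem on a tree gives all their algorithms.
\end{abstract}

\section{Introduction}

A family $\{(S_v,T_v):v\in V\}$ of pairs of sets \emph{represents} the digraph on $V$ whose edges are the pairs $(v,w)$ with $S_v\cap T_w\neq\emptyset$. Such \emph{intersection digraphs} go back to Beineke and Zamfirescu~\cite{BZ}. Taking the sets to be intervals gives the \emph{interval digraphs} of Sen, Das, Roy, and West~\cite{SDRW}. Algorithmically, it helps a great deal if the digraph is \emph{reflexive}, meaning that $S_v$ meets $T_v$ for each $v$. See Prisner~\cite{Prisner} and Francis, Hell, and Jacob~\cite{FHJ} for kernels and related problems.

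Jaffke, Kwon, and Telle~\cite{JKT} explained this by means of \emph{bi-mim-width}, a directed version of Vatshelle's mim-width~\cite{Vatshelle}. Their paper has three main theorems, and we reprove all three. The first two concern directed locally checkable vertex subset (LCVS) and vertex partitioning (LCVP) problems, such as \textsc{Kernel}, \textsc{Dominating Set}, and \textsc{Directed $H$-Homomorphism}.

\begin{mainthm}\label{thm:xp}
Every directed LCVS or LCVP problem is solvable in time $n^{O(w)}$ on an $n$-vertex digraph supplied with a branch decomposition of bi-mim-width at most $w$, where $w\ge1$.
\end{mainthm}

\begin{mainthm}\label{thm:distance}
For each fixed $r$, the same is true of the distance-$r$ versions of these problems.
\end{mainthm}

The algorithm is in substance that of Bui-Xuan, Telle, and Vatshelle~\cite{BTV}, as adapted in~\cite{JKT}, and we obtain the explicit running times stated in~\cite{JKT}. What we shorten is its verification. We show that the solutions are exactly the consistent labelings of the decomposition tree. This treats subsets and partitions together and needs no argument about exchanging partial solutions.

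The third theorem is the structural one, and here our simplifications are larger. The classes are defined in Section~\ref{sec:classes}.

\begin{mainthm}\label{thm:classes}
Fix an undirected graph $H$ with $m$ edges. Each decomposition below can be found in polynomial time.
\begin{enumerate}
\item A reflexive interval digraph has a linear branch decomposition of bi-mim-width at most~$2$. The bi-mim-width of interval digraphs is unbounded.
\item An adjusted permutation digraph, given by a representation, has a linear branch decomposition of bi-mim-width at most $4$. The bi-mim-width of permutation digraphs is unbounded.
\item An adjusted rooted directed path digraph, given by a representation, has a branch decomposition of bi-mim-width at most $2$. The linear bi-mim-width of these digraphs is unbounded, as is the bi-mim-width of rooted directed path digraphs.
\item A reflexive $H$-digraph, given by a representation, has a linear branch decomposition of bi-mim-width at most $4m+2$. The bi-mim-width of $P_2$-digraphs is unbounded.
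\item A nice $H$-convex digraph, given with its bipartition, has a linear branch decomposition of bi-mim-width at most $8m+4$. The bi-mim-width of $P_2$-convex digraphs is unbounded.
\item Neither tournaments nor acyclic digraphs have bounded bi-mim-width.
\end{enumerate}
\end{mainthm}

In~\cite{JKT}, the bound in (iv) and (v) is $12m$, which follows from ours for $m\ge1$. (It requires $m\ge1$, since any digraph with an edge between distinct vertices has positive width.) We now compare the proofs.

\medskip
((i), (iv). Interval digraphs and $H$-digraphs)
Fomin, Golovach, and Raymond~\cite{FGR} bounded the linear mim-width of undirected $H$-graphs by $\max\{1,2m\}$. They order the sets by distance from a root and find two extremal ``protectors'' on each subdivided edge. The directed proof in~\cite{JKT} first modifies the representation, and then orders points $\alpha_v\in S_v\cap T_v$ by breadth-first search. For each cut, it divides the subdivision into at most $3m$ paths and analyzes how three matching edges can meet one path.

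We keep the points $\alpha_v$ and the idea of counting two objects per path, but need none of the other steps. The reason is that matching edges whose sets contain a vertex of $H$ are few across \emph{every} cut. The ordering only has to deal with the remaining sets, and these are intervals. A similar division into two kinds of sets was used for circular convex graphs by Bonomo-Braberman, Brettell, Munaro, and Paulusma~\cite{BBMP}. For~(i), our upper bound is essentially the argument of~\cite{JKT}.

\medskip
((ii), (iii). Adjusted digraphs)
We use essentially the decompositions of~\cite{JKT}, and express adjacency across a cut by one or two inequalities. This removes the case analysis from (ii) and the repeated modification of the representation from (iii).

\medskip
((v). $H$-convex digraphs)
This part has a separate proof in~\cite{JKT}, which works with the underlying subdivision. We reduce it to the lemma behind (iv). Since that lemma asks so little of the ordering, the subdivision need not be known.

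\medskip
((vi) and the other lower bounds)
The proofs in~\cite{JKT} use oriented grids, subdivided grids, and a grid-like tournament defined by residues modulo $3$. We use a subdivided clique throughout. The same example gives negative answers to three questions from the conclusion of~\cite{JKT}; we know of no earlier answers.

\medskip
Together, the three theorems give the following.

\begin{maincor}
Directed LCVS and LCVP problems and their distance versions are polynomial-time solvable on the five classes of bounded width in Theorem~\ref{thm:classes}, with the input given as described there.
\end{maincor}

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:bimim} contains three short lemmas on bi-mim-width. Theorem~\ref{thm:classes} is proved in Section~\ref{sec:classes}, and Theorems~\ref{thm:xp} and~\ref{thm:distance} in Section~\ref{sec:alg}.

\section{Preliminaries}\label{sec:prelim}

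We write $[k]=\{1,\dots,k\}$. An \emph{interval} of a finite linear order is a set of consecutive elements.

\paragraph*{Undirected graphs.}
A \emph{subdivision} $F$ of $H$ replaces the edges of $H$ by internally disjoint paths, which we call \emph{subdivided edges}. We regard $V(H)$ as a subset of $V(F)$. Thus the inner vertices of a subdivided edge have degree $2$ and lie outside $V(H)$. Subgraphs of $F$ are identified with their vertex sets.

\paragraph*{Digraphs.}
Digraphs are finite, have at least two vertices, and may have loops. The edge $(a,b)$ has \emph{tail} $a$ and \emph{head} $b$. The out- and in-neighborhoods of $v$ are $N^+(v)$ and $N^-(v)$, and $\overline A=V(G)\setminus A$. For distinct $u$ and $v$, the power $G^r$ has the edge $(u,v)$ when $G$ has a directed path of length at most $r$ from $u$ to $v$.

\paragraph*{Two known algorithms.}
We use the following results only in (i) and (v), and only because no representation is supplied there. No width bound depends on them.
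\begin{itemize}
\item A representation of a given interval digraph can be computed in polynomial time (M\"uller~\cite{Muller}). This is used in the same way in~\cite{JKT}.
\item Given a family of subsets of a finite set, one can find in polynomial time an ordering in which all of them are intervals, or decide that there is none (Booth and Lueker~\cite{BL}).
\end{itemize}

\section{Bi-mim-width}\label{sec:bimim}

Let $G$ be a digraph and $A\subseteq V(G)$. An \emph{induced matching leaving $A$} is a list of pairs $(a_i,b_i)\in A\times\overline A$ such that $(a_i,b_j)\in E(G)$ exactly when $i=j$. Let $\mim^+_G(A)$ be the largest size of such a matching, and put
\[
\mim^-_G(A)=\mim^+_G(\overline A),\qquad \bimim_G(A)=\mim^+_G(A)+\mim^-_G(A).
\]

\begin{definition}[Bi-mim-width~\cite{JKT}]
A \emph{branch decomposition} of $G$ is a tree $\mathcal T$ with leaf set $V(G)$ whose other nodes have degree $3$. The two \emph{sides} of an edge $e$ of $\mathcal T$ are the sets of vertices of $G$ in the two components of $\mathcal T-e$. The \emph{bi-mim-width}, or just \emph{width}, of $\mathcal T$ is the maximum of $\bimim_G(A)$ over all sides $A$. We call $\mathcal T$ \emph{linear} if its internal nodes lie on one path. The \emph{(linear) bi-mim-width} of $G$ is the least width of a (linear) branch decomposition.
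\end{definition}

An ordering of $V(G)$ gives a linear branch decomposition whose sides are the nonempty proper prefixes, the singletons, and their complements. Every linear branch decomposition arises in this way. As $\bimim_G(\{v\})\le2$, we will only need to consider prefixes.

Our first lemma is the familiar fact that nested neighborhoods allow no induced matching of size two.

\begin{lemma}\label{lem:threshold}
Let $M$ be an induced matching leaving $A$. Let $f$ and $g$ be real functions on its tails and heads, respectively, such that $f(a)\ge g(b)$ implies $(a,b)\in E(G)$. Then at most one edge $(a,b)$ of $M$ satisfies $f(a)\ge g(b)$.
\end{lemma}
\begin{proof}
If $(a,b)$ and $(a',b')$ both do, with $f(a)\ge f(a')$, then $f(a)\ge g(b')$. So $(a,b')$ is an edge, a contradiction.
\end{proof}

All our lower bounds on bi-mim-width come from the next lemma. As in Mengel's undirected bounds~\cite{Mengel}, edges inside the two classes $X$ and $Y$ are irrelevant.

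\begin{lemma}\label{lem:lower}
Let $k\ge2$, let $X=[k]$, and let $Y$ be the set of two-element subsets of $X$. Let $G$ be a digraph with $X\cup Y\subseteq V(G)$ that satisfies one of the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For all $x\in X$ and $y\in Y$, some edge joins $x$ and $y$ if and only if $x\in y$.
\item For all $x\in X$ and $y\in Y$, the pair $(y,x)$ is an edge if and only if $x\in y$.
\end{enumerate}
Then $G$ has bi-mim-width at least $k/6$.
\end{lemma}
\begin{proof}
Every branch decomposition has an edge with at least $k/3$ elements of $X$ on each side. Otherwise, direct each edge away from its side with fewer than $k/3$ elements. A sink cannot be a leaf, and the three branches at an internal sink would hold fewer than $k$ elements in total.

For such an edge, take at least $k/3$ disjoint pairs $y_i\in Y$, each with one element on either side. Let $x_i\in y_i$ be the element on the side opposite to the vertex $y_i$. Then $x_i\in y_j$ exactly when $i=j$. In case (b), take the edges $(y_i,x_i)$. In case (a), take an edge between $x_i$ and $y_i$ for each $i$, and keep either those from $X$ to $Y$ or those from $Y$ to $X$, whichever are more numerous. We get at least $k/6$ edges across the cut, with no edge from the tail of one to the head of another. Those leaving either side form an induced matching.
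\end{proof}

The last lemma and its argument are from~\cite{JKT}. We include them for completeness.

\begin{lemma}\label{lem:power}
For all $A\subseteq V(G)$ and $r\ge1$, we have $\mim^+_{G^r}(A)\le r\mim^+_G(A)$.
\end{lemma}
\begin{proof}
Let $(a_i,b_i)_i$ be an induced matching leaving $A$ in $G^r$. Choose a path $Q_i$ of length at most $r$ from $a_i$ to $b_i$ in $G$, and on it an edge $(x_i,y_i)\in A\times\overline A$. If two of these edges have the same position on their paths, then an edge $(x_i,y_j)$ would give a walk from $a_i$ to $b_j$ of the same length as $Q_j$, which is impossible. So for each of the $r$ positions, the chosen edges form an induced matching leaving $A$ in $G$.
\end{proof}

\section{Classes of digraphs of bounded bi-mim-width}\label{sec:classes}

In a representation of a reflexive digraph, we choose an \emph{anchor} $\alpha_v\in S_v\cap T_v$ for each $v$. Exchanging $S_v$ and $T_v$ for all $v$ reverses the edges and preserves the anchors and all our hypotheses. Hence each bound on $\mim^+$ below also holds for $\mim^-$, with the same decomposition.

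\subsection{$H$-digraphs and interval digraphs}

\begin{definition}[$H$-digraph]
An \emph{$H$-digraph} is a digraph represented by connected subgraphs $S_v,T_v$ of a subdivision $F$ of $H$. The \emph{interval digraphs} are the $P_2$-digraphs, where $P_2$ is a single edge.
\end{definition}

Call an ordering of $V(F)$ \emph{suitable} if each set $S_v$ or $T_v$ that avoids $V(H)$ is an interval. There is always such an ordering: list $V(H)$, and then the inner vertices of one subdivided edge after another, each in path order.

\begin{lemma}\label{lem:main}
Let $G$ be a reflexive $H$-digraph, where $H$ has $m$ edges. Sort $V(G)$ by the positions of the anchors in a suitable ordering, breaking ties arbitrarily. Let $M$ be an induced matching leaving a prefix $A$. Then $M$ has at most one edge $(a,b)$ for which $S_a$ and $T_b$ are both intervals, and at most $2m$ other edges.
\end{lemma}
\begin{proof}
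For $a\in A$ and $b\in\overline A$, we have $\min S_a\le\alpha_a\le\alpha_b\le\max T_b$. So if $S_a$ and $T_b$ are intervals, they meet exactly when $\max S_a\ge\min T_b$. Lemma~\ref{lem:threshold}, applied to the edges of the first kind, shows that there is at most one of them.

For each other edge $(a_i,b_i)$, mark a vertex $z_i\in S_{a_i}\cap T_{b_i}$, and consider the connected set $C_i=S_{a_i}\cup T_{b_i}$. It contains no $z_j$ with $j\ne i$, since otherwise $(a_i,b_j)$ or $(a_j,b_i)$ would be an edge. In particular, the marks are distinct. As $S_{a_i}$ or $T_{b_i}$ is not an interval, $C_i$ meets $V(H)$ and is not a single vertex. So $z_i$ lies on some subdivided edge $P$. If $P$ had marks on both sides of $z_i$, then $C_i$ would be trapped strictly between them and would miss $V(H)$. Thus every mark is the first or the last mark on one of the $m$ subdivided edges.
\end{proof}

\begin{proposition}\label{prop:H}
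From a representation of a reflexive $H$-digraph, a linear branch decomposition of width at most $4|E(H)|+2$ can be computed in polynomial time. For a reflexive interval digraph, width at most $2$ can be achieved, and no representation is needed.
\end{proposition}
\begin{proof}
Sort the vertices as in Lemma~\ref{lem:main}. Each direction contributes at most $2|E(H)|+1$. For an interval digraph, compute a representation by~\cite{Muller} and order the path $F$ from end to end. Then all the sets are intervals, so each direction contributes at most $1$.
\end{proof}

\subsection{Permutation digraphs}

\begin{definition}[Permutation digraph]
A \emph{permutation digraph} is represented by line segments joining $\mathbb R\times\{0\}$ to $\mathbb R\times\{1\}$. It is \emph{adjusted} if, for each $v$, the segments $S_v$ and $T_v$ start at the same point $(\alpha_v,0)$.
\end{definition}

\begin{proposition}\label{prop:perm}
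Sorting the vertices of an adjusted permutation digraph by $\alpha_v$ gives a linear branch decomposition of width at most $4$.
\end{proposition}
\begin{proof}
Let $S_v$ end at $(\beta_v,1)$ and $T_v$ at $(\gamma_v,1)$. If $a$ precedes $b$, then $\alpha_a\le\alpha_b$, so $S_a$ meets $T_b$ exactly when $\alpha_a\ge\alpha_b$ or $\beta_a\ge\gamma_b$. By Lemma~\ref{lem:threshold}, each of these two inequalities accounts for at most one edge of an induced matching leaving a prefix.
\end{proof}

\subsection{Rooted directed path digraphs}

\begin{definition}[Rooted directed path digraph]
A \emph{rooted directed path digraph} is represented by directed paths in a tree $F$ whose edges point away from a root. It is \emph{adjusted} if, for each $v$, the paths $S_v$ and $T_v$ have the same last vertex $\alpha_v$.
\end{definition}

\begin{proposition}\label{prop:rooted}
From a representation of an adjusted rooted directed path digraph $G$, a branch decomposition of width at most $2$ can be computed in polynomial time.
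\end{proposition}
\begin{proof}
Let $s_v$ and $t_v$ be the depths of the first vertices of $S_v$ and $T_v$. Writing $\wedge$ for the lowest common ancestor, we have
\[
(a,b)\in E(G)\iff\depth(\alpha_a\wedge\alpha_b)\ge\max\{s_a,t_b\}.
\]
Attach each $v\in V(G)$ to $F$ as a new child of $\alpha_v$. Build a binary tree with leaf set $V(G)$ from the bottom up: at each node of $F$, join the nonempty trees built for its children two at a time. Suppressing the final root gives a branch decomposition. Each of its edges has a side $A$ that consists of the vertices of $G$ at or below certain children of one node $x$ of $F$.

For $a\in A$ and $b\in\overline A$, we have $\alpha_a\wedge\alpha_b=x\wedge\alpha_b$, so the depth $h_b$ of this node does not depend on $a$. Every head $b$ of an induced matching leaving $A$ has $t_b\le h_b$. For such $b$, the pair $(a,b)$ is therefore an edge exactly when $s_a\le h_b$. Lemma~\ref{lem:threshold}, with $f(a)=-s_a$ and $g(b)=-h_b$, gives $\mim^+_G(A)\le1$.
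\end{proof}

For linear width we use the usual three-branch argument, as H{\o}gemo, Telle, and V{\aa}gset~\cite{HTV} did for trees.

\begin{proposition}\label{prop:linear}
The linear bi-mim-width of adjusted rooted directed path digraphs is unbounded.
\end{proposition}
\begin{proof}
Let $G_h$ have a vertex for each edge $e$ of the complete ternary tree of height $h$, with $S_e=T_e=e$. We show that every ordering of $G_h$ has a prefix with $\mim^+$ at least $h$. This is clear for $h=1$.

For $h>1$, the children of the root give three copies of $G_{h-1}$. By induction, after renumbering the copies, there are prefixes $A_1\subseteq A_2\subseteq A_3$ such that copy $i$ contains an induced matching $M_i$ of size $h-1$ leaving $A_i$. So copy $1$ meets $A_2$ and copy $3$ meets $\overline{A_2}$. These two copies, with the two tree edges joining them to the root, form a strongly connected subdigraph with no edge to or from copy $2$. It has an edge leaving $A_2$, and this edge extends $M_2$.
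\end{proof}

\subsection{$H$-convex digraphs}

\begin{definition}[$H$-convex digraph]
A digraph with bipartition $(X,Y)$ is \emph{$H$-convex} if $X$ is the vertex set of a subdivision $F$ of $H$ in which $N^+(y)$ and $N^-(y)$ are connected for each $y\in Y$. It is \emph{nice} if $N^+(y)\cap N^-(y)\ne\emptyset$ for each $y\in Y$.
\end{definition}

\begin{proposition}\label{prop:convex}
Fix a graph $H$ with $m$ edges. From a nice $H$-convex digraph $G$ and its bipartition, a linear branch decomposition of width at most $8m+4$ can be computed in polynomial time.
\end{proposition}
\begin{proof}
Put $S_x=T_x=\{x\}$ for $x\in X$, and $(S_y,T_y)=(N^+(y),N^-(y))$ for $y\in Y$. This represents a reflexive $H$-digraph $G'$ with the same edges between $X$ and $Y$ as $G$. Sort its vertices as in Lemma~\ref{lem:main}. An induced matching leaving a prefix in $G$ splits into its edges from $X$ to $Y$ and its edges from $Y$ to $X$, and each part is induced in $G'$. So it has at most $2(2m+1)$ edges, and the width is at most $8m+4$.

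If $F$ is not given, try all $W\subseteq X$ of size $|V(H)|$. For each, use~\cite{BL} to look for an ordering of $X$ in which all the sets $S_v,T_v$ that avoid $W$ are intervals. For $W=V(H)$ this succeeds, and any ordering returned is suitable. As $m$ is fixed, we can test by exhaustive search which of the resulting decompositions have width at most $8m+4$.
\end{proof}

\subsection{Classes of unbounded bi-mim-width}

Let $X$ and $Y$ be as in Lemma~\ref{lem:lower}, and write $ij$ for the pair $\{i,j\}$ with $i<j$. Let $D_k$ be the digraph on $X\cup Y$ with the edges $(i,ij)$ and $(ij,j)$ for all $ij\in Y$.

\begin{proposition}\label{prop:unbounded}
Bi-mim-width is unbounded on acyclic digraphs, $P_2$-convex digraphs, interval digraphs, rooted directed path digraphs, permutation digraphs, and tournaments.
\end{proposition}
\begin{proof}
The digraph $D_k$ satisfies Lemma~\ref{lem:lower}(a), and it belongs to the first five classes. Indeed, it is acyclic, and it is $P_2$-convex because $N^+(ij)$ and $N^-(ij)$ are singletons. It is represented by
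\begin{equation}\label{eq:points}
S_x=\{x\},\quad T_x=\{k+x\}\quad(x\in X),\qquad
S_{ij}=\{k+j\},\quad T_{ij}=\{i\}\quad(ij\in Y),
\end{equation}
and the points $1,\dots,2k$ may be read as vertices of a path, as vertices of a directed path, or as parallel segments.

For a tournament on $X\cup Y$, direct the edge between $x\in X$ and $y\in Y$ towards $x$ exactly when $x\in y$. Direct the other edges arbitrarily, and apply Lemma~\ref{lem:lower}(b).
\end{proof}

Propositions~\ref{prop:H}, \ref{prop:perm}, \ref{prop:rooted}, \ref{prop:linear}, \ref{prop:convex}, and~\ref{prop:unbounded} prove Theorem~\ref{thm:classes}.

\medskip
The rest of this subsection is not needed for the main theorems. Jaffke, Kwon, and Telle asked whether the width stays bounded in (ii) and in (iii) when ``adjusted'' is weakened to ``reflexive''. They also asked whether the width of $G^r$ can be bounded in terms of the width of $G$ alone. Small changes to $D_k$ settle these questions.

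\begin{proposition}\label{prop:questions}
For every $k\ge2$, each of the following includes a digraph of bi-mim-width at least $k/6$:
\begin{enumerate}
\item the reflexive permutation digraphs;
\item the reflexive rooted directed path digraphs on the star $K_{1,k}$;
\item the $(2k+1)$-th powers of digraphs of linear bi-mim-width at most $3$.
\end{enumerate}
\end{proposition}
\begin{proof}
Each of our examples has the same edges between $X$ and $Y$ as $D_k$, so Lemma~\ref{lem:lower}(a) applies.

(i) In~\eqref{eq:points}, replace $1,\dots,k$ by parallel segments, and replace $k+1,\dots,2k$ by parallel segments that cross all of the first $k$. Each vertex has one segment from each family, and hence a loop.

(ii) Take a star with root $\rho$ and leaves $1,\dots,k$. Put $S_x=T_x=\{x\}$, $S_{ij}=\{\rho,j\}$, and $T_{ij}=\{\rho,i\}$.

(iii) Write $S_v=\{s_v\}$ and $T_v=\{t_v\}$ in~\eqref{eq:points}. Take disjoint directed paths $Q_v$ for $v\in X\cup Y$, where $Q_v$ passes through $v$ and has $2k-t_v$ edges before $v$ and $s_v$ edges after it. Whenever $s_u\ge t_v$, add an edge from the end of $Q_u$ to the start of $Q_v$. List the paths one after another. A prefix cuts at most one path edge, and by Lemma~\ref{lem:threshold} the added edges contribute at most $1$ in each direction. So the width is at most $3$.

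For $u,v\in X\cup Y$, a nontrivial walk from $u$ to $v$ with no inner vertex in $X\cup Y$ exists exactly when $s_u\ge t_v$, and its length is $2k+1+s_u-t_v$. Hence, for $u\ne v$, the distance from $u$ to $v$ is at most $2k+1$ exactly when $s_u=t_v$.
\end{proof}

\section{Algorithmic applications}\label{sec:alg}

A \emph{directed LCVP problem} is given by finite or co-finite sets $\mu^+_{i,j},\mu^-_{i,j}\subseteq\mathbb N$ for $i,j\in[q]$. It asks for a coloring $\varphi\colon V(G)\to[q]$ in which every vertex $v$ satisfies
\begin{equation}\label{eq:constraint}
|N^+(v)\cap\varphi^{-1}(j)|\in\mu^+_{\varphi(v),j}
\quad\text{and}\quad
|N^-(v)\cap\varphi^{-1}(j)|\in\mu^-_{\varphi(v),j}
\end{equation}
for all $j\in[q]$. In a \emph{directed LCVS problem}, we have $q=2$, condition~\eqref{eq:constraint} is imposed only for $j=1$, and $|\varphi^{-1}(1)|$ is to be minimized or maximized.

We treat both at once. Condition~\eqref{eq:constraint} is imposed for $j\in[p]$, where $p=q$ or $p=1$. Each color has a cost in $\{-1,0,1\}$, and we minimize the total cost of the vertices. Let $d$ be the least positive integer such that each constraint set contains all or none of the integers $d,d+1,\dots$. The numbers $p$, $q$, and $d$ are constants. The input is an $n$-vertex digraph $G$ with a branch decomposition $\mathcal T$ of width at most $w$, where $w\ge1$.

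\subsection{Traces}

The following notion records the $d$-bi-neighborhoods~\cite{JKT} of the color classes.

\begin{definition}[Trace]
The \emph{trace} $\tau_A(\varphi)$ of a coloring $\varphi$ on $A\subseteq V(G)$ is the vector of the numbers
\[
\min\{d,\,|N^\varepsilon(u)\cap A\cap\varphi^{-1}(j)|\}
\qquad(u\in\overline A,\ j\in[p],\ \varepsilon\in\{+,-\}).
\]
Let $L_A$ be the set of the traces on $A$ of all colorings.
\end{definition}

The trace on $A$ depends only on the colors in $A$. For disjoint $A$ and $B$, we have
\begin{equation}\label{eq:sum}
\tau_{A\cup B}(\varphi)=\tau_A(\varphi)\oplus\tau_B(\varphi),
\end{equation}
where $\oplus$ adds the entries indexed by vertices outside $A\cup B$ and truncates the sums at $d$. We count traces by the argument of Belmonte and Vatshelle~\cite{BV}.

\begin{lemma}\label{lem:traces}
Every side $A$ of $\mathcal T$ satisfies $|L_A|\le n^{pdw}$.
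\end{lemma}
\begin{proof}
Let $Z\subseteq A$. For $i=1,\dots,d$, put $Z_i=Z\setminus(R_1\cup\dots\cup R_{i-1})$, and let $R_i$ be a minimal subset of $Z_i$ with the same out-neighbors in $\overline A$ as $Z_i$. Each vertex of $R_i$ has an out-neighbor in $\overline A$ shared with no other vertex of $R_i$, so $|R_i|\le\mim^+_G(A)$.

Let $R=R_1\cup\dots\cup R_d$. A vertex of $\overline A$ with an in-neighbor in $Z\setminus R$ has one in every $R_i$. So $Z$ and $R$ give the same truncated in-neighbor counts on $\overline A$. Since $|A|<n$, there are at most $n^{d\mim^+_G(A)}$ choices of $R$. Likewise, there are at most $n^{d\mim^-_G(A)}$ possibilities for the out-neighbor counts. Multiply these bounds over the $p$ colors.
\end{proof}

\subsection{Directed vertex subset and partitioning problems}

We turn the problem into a constraint problem on the tree $\mathcal T$. Each node gets a \emph{state}, which assigns a trace to both sides of each incident edge.
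\begin{itemize}
\item A state of a leaf $v$ is a color for $v$ together with an element of $L_{V(G)\setminus\{v\}}$. The color determines the trace assigned to $\{v\}$.
\item At an internal node, the three branches partition $V(G)$ into sides $A$, $B$, and $C$. A state is a triple $(\sigma_A,\sigma_B,\sigma_C)\in L_A\times L_B\times L_C$. It assigns $\sigma_A$ to $A$ and $\sigma_B\oplus\sigma_C$ to $\overline A$, and similarly for $B$ and $C$.
\end{itemize}
A choice of one state per node is \emph{consistent} if the two ends of each edge agree on both of its sides.

\begin{lemma}\label{lem:consistent}
Every coloring $\varphi$ of the leaves extends to exactly one consistent choice. This choice assigns $\tau_A(\varphi)$ to each side $A$.
\end{lemma}
\begin{proof}
The traces of $\varphi$ form a consistent choice by~\eqref{eq:sum}. Conversely, any consistent choice extending $\varphi$ assigns $\tau_A(\varphi)$ to $A$ when $|A|=1$. Every larger side is the union of two branches at an internal node, so the claim follows from~\eqref{eq:sum} by induction on $|A|$.
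\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:xp}]
Let $K=n^{pdw}$. Compute the sets $L_A$ for all sides in order of size, starting with the singletons and using
\[
L_{A\cup B}=\{\sigma\oplus\sigma':\sigma\in L_A,\ \sigma'\in L_B\}.
\]
Traces have length $O(n)$, and we store them in tries. By Lemma~\ref{lem:traces}, this takes time $O(K^2n)$ per side.

By the choice of $d$, the state of a leaf $v$ determines whether $v$ satisfies~\eqref{eq:constraint}. (A loop at $v$ can be counted or ignored here, according to the convention in use.) Delete the leaf states that fail. By Lemma~\ref{lem:consistent}, the remaining consistent choices correspond exactly to the solutions.

A cheapest consistent choice is found in the standard way for constraints on a tree. Give each leaf state the cost of its color and every other state cost $0$, and root $\mathcal T$ anywhere. Working upwards, define the value of a state as its cost plus, for each child, the least value of a state of that child that agrees with it, or $\infty$ if there is none. The least value at the root is the optimum, and following the minimizers gives a solution.

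There are $O(n)$ nodes with $O(K^3)$ states each. If a child stores its minima in a trie indexed by the two traces on its parent edge, each state takes time $O(n)$. The total time is $O(K^3n^2)$. This is $O(n^{3dw+2})$ for LCVS problems and $O(n^{3qdw+2})$ for LCVP problems.
\end{proof}

\subsection{Distance-$r$ variants}

The \emph{distance-$r$ version} of a problem replaces $N^+(v)$ in~\eqref{eq:constraint} by the set of vertices reachable from $v$ in at most $r$ steps, and $N^-(v)$ by the set of vertices that reach $v$ in at most $r$ steps.

\begin{proof}[Proof of Theorem~\ref{thm:distance}]
This is the original problem on $G^r$ with a loop at every vertex, and that digraph can be computed in time $O(n^3)$. By Lemma~\ref{lem:power}, $\mathcal T$ has width at most $rw$ for it. The algorithm above therefore runs in time $O(n^{3pdrw+2})$.
\end{proof}

\section{Conclusion}

The bound for reflexive $H$-digraphs has two independent sources. Connectivity limits the matching edges whose sets reach a vertex of $H$, whatever the cut. Reflexivity is needed only for the remaining edges, which behave as in an interval digraph.

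The star example in Proposition~\ref{prop:questions} shows that a linear dependence on $|E(H)|$ is necessary. The best coefficient lies between $1/6$ and $4$, and we have not determined it. We also do not know whether, for every fixed $H$, a decomposition of bounded width of a reflexive $H$-digraph can be found in polynomial time without a representation.

\end{document}
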